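\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A sharp bound on evacuation times and the origin of the column effect
in the floor field model with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the floor field model of pedestrian dynamics, a conflict over a cell stops
everybody involved with probability $\mu$. The outflow from a room through a
narrow door is known from simulations and from cluster approximations, the
simplest of which gives $J_0=(1-\mu)/(2-\mu)$. We treat the ordered regime
(infinite coupling to the static field) rigorously. For every floor plan, every
initial configuration and every $\mu<1$, the delay that friction causes in the
evacuation of $N$ people is stochastically bounded by a sum of $N-1$ independent
geometric variables of mean $\mu/(1-\mu)$. It follows that $J_0$ is the exact
worst-case outflow over all geometries. For a large crowd and weak friction we
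also calculate the excess over $J_0$. At a free exit it is
$\mu^5/6-35\mu^6/144+O(\mu^7)$, which confirms the first term of the
second-order cluster approximation and corrects the next. A column in front of
the door produces an excess of order $\mu^2$. For a $3\times3$ column this is
$\mu^2/8$ in the central position and $5\mu^2/32$ after a shift by one cell,
while any larger shift gives $o(\mu^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Cellular automata are a standard tool in the physics of vehicular and pedestrian
traffic \cite{css,helbing}. For crowds, one of the most widely used is the floor
field model \cite{burstedde,ks}. Kirchner, Nishinari and Schadschneider
\cite{kns} added to it a friction parameter $\mu$, the probability that nobody
moves when several pedestrians compete for one cell. Assuming a permanent
conflict in front of the door, they estimated the outflow as
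\begin{equation}
J_0=\frac{1-\mu}{2-\mu}.
\label{J0}
\end{equation}
Their simulations follow this formula at moderate friction and exceed it at
strong friction. They also show that a column in front of the door speeds up the
evacuation, as in the social-force model \cite{hfv}, and that it works best when
shifted sideways by one cell.

Later theory has relied on cluster approximations. Yanagisawa and Nishinari
\cite{yn} extended (\ref{J0}) to wide doors and hesitating pedestrians.
Yanagisawa {\em et al.} \cite{yan} accounted for the benefit of an obstacle by
adding two ingredients to the model, a friction that grows with the number of
competitors and a cost of turning. Without these, and without hesitation, their
formula gives $J_0$ with or without the column. The most refined estimate we know
of is that of Ezaki, Yanagisawa and Nishinari \cite{ezaki}. They assume that the
second neighbours of the exit are always occupied and obtain a rational function
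with the expansion
\begin{equation}
J_0+\tfrac16\mu^5-\tfrac16\mu^6+\cdots .
\label{cluster}
\end{equation}
None of these approximations comes with an error bound, and all neglect conflicts
further inside the room.

Here we keep all conflicts. We prove that (\ref{J0}) is the sharp lower bound on
the outflow over all floor plans, and we bound the whole distribution of the
evacuation time. We then show that (\ref{cluster}) is right at fifth order and
wrong at sixth. Finally, for weak friction, we derive the column effect and the
best shift from the original rules.

\section{Description of the model}

The room is any connected set of cells of the square lattice, finite or infinite,
with at most one particle per cell. The cell in front of the door is called $o$.
The {\em level} $x$ of a cell is the length of the shortest lattice path from it
to $o$ inside the room. Adjacent cells differ in level by one, so each neighbour
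of a cell is either {\em downhill} or {\em uphill}.

A particle chooses among its own cell and its empty neighbours with weights
$\exp(k_SS+k_DD)$, where $S$ and $D$ are the static and dynamic floor fields
\cite{burstedde,ks}. A quantum of $D$ is created at the origin of every move. It
then decays, or hops by at most one cell per step, independently of the
particles. We assume that $S$ increases with every downhill step. This holds for
the Manhattan metric with detours, $S=-x$, and in a rectangular room without
obstacles also for the Euclidean metric.

\subsection{Rules in the ordered regime}

We work in the limit $k_S\to\infty$, for which (\ref{J0}) and (\ref{cluster})
were derived. Step $t$ leads from time $t$ to time $t+1$ and applies the
following rules in parallel.
\begin{enumerate}
\item A particle on $o$ leaves the room.
\item Every other particle that has an empty downhill neighbour at time $t$
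selects one such cell. The remaining particles stay.
\item A cell selected by one particle is entered by it. If several particles
select the same cell, the conflict is {\em denied} with probability $\mu$ and
none of them moves. Otherwise one of them, chosen uniformly, moves. Different
conflicts are decided independently.
\end{enumerate}
Throughout, $0\le\mu<1$ and $p=1-\mu$. The selection in rule 2 may depend in any
way on the values of $S$ and $D$ at the candidate cells. Its details matter only
in Sec.~\ref{free}.

\section{Conflicts in series}

A particle can meet many conflicts on its way, and one might expect the losses to
accumulate. They do in a single lane in which every move fails with probability
$\mu$, whose capacity is only $(1-\sqrt\mu)/2$ \cite{css}. Friction acts
differently, as becomes visible when the updates are reordered.

\subsection{Sweeps}

By the update at the point $(x,t)$ we mean the selections and moves, in step $t$,
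of the particles on level $x$. All competitors for a cell are on one level, so
this update needs only the occupations at $(x,t)$ and $(x-1,t)$. The occupation
at $(x,t)$ in turn results from the updates at $(x,t-1)$ and $(x+1,t-1)$.

We may therefore perform the updates in order of increasing $u=x+t$ and, for
equal $u$, of decreasing $x$. The points with a given $u$ form {\em sweep} $u$,
which runs from $(u,0)$ to $(0,u)$. The variable $u$ is a discrete version of the
moving time of kinematic wave theory \cite{newell}.

The dynamic field respects this order. A quantum created at $(x',t')$ can reach
level $x-1$ by step $t$ only if $x'-x+1\le t-t'$, that is, only if it comes from
an earlier sweep. We draw its whole trajectory when it is created.

\subsection{Passage through several conflicts}

Suppose that sweep $u-1$ contains no particle below level $\ell$, and that sweep
$u$ finds $k\ge1$ particles on level $\ell$. We show by induction on $\ell$ that,
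conditionally on all earlier updates,
\begin{equation}
P(o\mbox{ occupied at time }u)\
\begin{cases}=1 & \mbox{if }k=1,\\ \ge p & \mbox{if }k\ge2.\end{cases}
\label{cascade}
\end{equation}
For $\ell=0$ there is nothing to prove. For $\ell\ge1$, level $\ell-1$ is empty
at time $u-\ell$, so all $k$ particles select a cell. Let $K$ of them move. These
are exactly the particles that sweep $u$ finds on level $\ell-1$. If $k=1$, then
$K=1$ and the claim follows. In general the induction hypothesis bounds the
probability from below by
\begin{multline}
P(K=1)+pP(K\ge2)\\
=p+\mu P(K=1)-pP(K=0).
\label{ind}
\end{multline}
If some cell is selected by a single particle, then $P(K=0)=0$. Otherwise single
out one conflict, and let $w$ be the probability that all others are denied. Then
$P(K=0)=\mu w$ and $P(K=1)\ge pw$. In both cases (\ref{ind}) is at least $p$,
which proves (\ref{cascade}).

Thus a whole network of conflicts is no worse than a single one. The risk that
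all particles are stopped is offset by the chance that exactly one gets through,
since that one has no competitor afterwards.

\section{Evacuation times and outflow}

\subsection{Arbitrary floor plans}

Let $d_1\le d_2\le\cdots$ be the initial levels of the particles, and let
$t_1<t_2<\cdots$ be the times at which $o$ is occupied. No particle descends more
than one level per step, and $o$ is never occupied at two consecutive times.
With $t_0=-\infty$ we can therefore write
\begin{equation}
t_j=\max(d_j,\,t_{j-1}+2)+W_j,\qquad W_j\ge0.
\label{queue}
\end{equation}

Take $u\ge\max(d_j,t_{j-1}+2)$ and condition on the sweeps before $u$, assuming
that they have not produced the $j$th exit. For each particle, $x+t$ starts at
its initial level and grows in steps of 0 or 1 up to the time at which it is on
$o$. At least $j$ particles start on levels $\le u$, and only $j-1$ have reached
$o$. Hence sweep $u$ contains a particle.

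If sweep $u-1$ is empty, this particle starts on level $u$, and (\ref{cascade})
applies with $\ell=u$. Otherwise let $\ell$ be the lowest occupied level of sweep
$u-1$. Since $o$ is empty at time $u-1$, we have $\ell\ge1$. The particles on
this level did not move, because $\ell$ is the lowest one. Sweep $u$ finds them
there, and (\ref{cascade}) applies again. In both cases $t_j=u$ with conditional
probability at least $p$, so that
\begin{equation}
P(W_j\ge k\mid W_1,\dots,W_{j-1})\le\mu^k .
\end{equation}
By the usual quantile coupling there are independent variables $G_j\ge W_j$ with
$P(G_j\ge k)=\mu^k$, $k=0,1,\dots$. If there are $N$ particles in all, the last
one is alone in its sweep, and (\ref{cascade}) gives $W_N=0$.

Iterating (\ref{queue}), we obtain for the evacuation time $T=t_N$
\begin{equation}
T_0\le T\le T_0+G_1+\dots+G_{N-1},
\label{main}
\end{equation}
where $T_0=\max_j[d_j+2(N-j)]$ is the evacuation time without friction. This
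holds for every room, every initial configuration, every $k_D$ and every $\mu<1$.
In particular
\begin{equation}
\langle T\rangle\le T_0+(N-1)\frac{\mu}{1-\mu},
\label{mean}
\end{equation}
and the risk of a long evacuation obeys
\begin{equation}
P(T>T_0+k)\le\sum_{n=0}^{N-2}\binom{N-1+k}{n}p^n\mu^{N-1+k-n}.
\end{equation}

Now let the room be infinite and initially full, except for $o$. Let $N(t)$ count
the particles that have left by time $t$, and let the outflow $J$ be any limit
point of $\langle N(t)\rangle/t$. Since $d_j\le j$, we have
$t_n\le2n+G_1+\dots+G_n$. The law of large numbers and Fatou's lemma give
\begin{equation}
J\ge\frac1{2+\mu/p}=J_0 .
\label{lower}
\end{equation}

These bounds are sharp. Take two full corridors of width one that meet at $o$,
the junction also studied in \cite{yamamoto}. A vacated neighbour of $o$ is
refilled at once, so every exit is preceded by a conflict and $W_j=G_j$. Infinite
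corridors thus give $J=J_0$. With $N/2$ particles in each, one corridor runs
empty when on average $O(\sqrt N)$ particles are left, so (\ref{mean}) is
attained up to $O(\sqrt N)$.

The proof used only that each conflict is denied with probability {\em at most}
$\mu$. The inequalities therefore also hold for the friction function of
\cite{yan}, with $\mu$ its largest value on the lattice. Improving one part of a
building can slow down its evacuation \cite{ezaki}, and (\ref{main}) limits how
large such an effect can be. A geometry-independent bound for a different
problem, the filling of a graph by robots, was obtained in \cite{amir} by
comparison with a single-lane exclusion process.

\subsection{Motion of holes in a large crowd}
\label{holes}

To see how geometry raises the flow, we consider the half-plane of cells $(i,y)$
with $y\ge0$ and $o=(0,0)$, possibly with a column removed. All cells but $o$ are
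initially occupied. Error terms refer to $\mu\to0$ and are uniform in time. A bar
denotes the time average along a sequence of times defining $J$. The results hold
for every such sequence.

Let $q(t)$ be the probability that $o$ is occupied, and $\pi_k(t)$ the
probability that it is empty with exactly $k$ occupied neighbours. The rules give
$q(t+1)=\pi_1(t)+p[1-q(t)-\pi_0(t)-\pi_1(t)]$. Since $\bar q=J$,
\begin{equation}
J-J_0=\frac{\mu\bar\pi_1-p\bar\pi_0}{2-\mu}.
\label{sum}
\end{equation}

To evaluate this we follow the empty cells, or {\em holes}, which move uphill.
A {\em sector} with {\em gate} $g$ is a set $\Omega$ of cells, containing neither
$g$ nor $o$, all of whose downhill neighbours lie in $\Omega\cup\{g\}$. In a
sector we count levels from $g$. Holes enter only from $g$. They appear on level
1 at times $v_1,v_2,\dots$, with $v_{j+1}\ge v_j+2$ because $g$ is occupied at
time $v_j$. A hole that leaves $\Omega$ is replaced by a {\em ghost}, which
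climbs one level per step and has no effect on the particles.

We rank holes and ghosts by decreasing level, and write $X_j(t)$ for the level of
rank $j$ at time $t\ge v_j$. If $m$ of those on one level advance, then the first
$m$ ranks on that level advance. The {\em lag}
\begin{equation}
\lambda_j(t)=t-v_j+1-X_j(t)
\label{lag}
\end{equation}
is the number of steps in which rank $j$ has stood still.

To each point $(x,t)$ we attach two independent coins that show ``deny'' with
probability $\mu$. They decide the conflicts, if any, over the two leftmost
selected holes of $\Omega$ at that point. A coin showing ``deny'' is a
{\em mark}, whether or not it is used.

A sector is {\em wide} if $\Omega\cup\{g\}$ is the obstacle-free half-plane with
$g=o$, or an obstacle-free quadrant with corner $g$. For wide sectors,
Appendix~\ref{appA} assigns to each rank with lag $\lambda$ a {\em history}
containing $n\ge\lambda$ earlier marks, and proves the following.
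\begin{enumerate}
\item[(H1)] If $n\le\lambda+1$, then $n=\lambda$, and the marks lie at the points
where the rank itself stood still. Consecutive ranks use different marks.
\item[(H2)] For fixed $x$ and $n$, the probability that some rank at $(x,t)$ has
at least $n$ marks in its history is $O(\mu^n)$. The same holds for the total
number of marks of two consecutive ranks at $(x,t)$.
\end{enumerate}
If $g$ is empty, the holes on level 1 have lags of at least $1,3,5$, starting
from the last rank. Thus (H2) yields
\begin{multline}
P(g\mbox{ empty, at least $k$ holes on level 1})\\
=O(\mu),\ O(\mu^4),\ O(\mu^8)\quad\mbox{for }k=1,2,3.
\label{gate}
\end{multline}

\subsection{Corrections to mean-field theory at a free exit}
\label{free}

Without a column the half-plane is a wide sector with gate $o$. By (\ref{gate}),
$\pi_0=O(\mu^8)$ and $\pi_1=O(\mu^4)$. We take $k_D=0$ and denote by $\theta$ the
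probability that a particle on $(\pm1,1)$ selects the side cell $(\pm1,0)$ when
the central cell $(0,1)$ is also empty. For the Manhattan metric $\theta=1/2$.

In the event counted by $\pi_1(t)$, the last two ranks $j$ and $j+1$ are on level
1. Up to probability $O(\mu^6)$ their histories contain at most five marks, so
(H1) applies and their lags are $(3,1)$ or $(4,1)$. In the second case $o$ also
stays empty in step $t-3$. This requires a sixth denial or an event of
probability $O(\mu^8)$, and can be dropped. In the first case $o$ is occupied at
time $s=t-3$, and there are marks at $(1,s)$ and $(1,s+1)$ and two at $(1,s+2)$.
These four marks are independent of the evolution up to time $s$. We may
therefore ignore events of probability $O(\mu^2)$ in that evolution.

Let $o$ be occupied at time $s$, so that $v_j=s$. By (\ref{lag}), (H1) and (H2),
up to $O(\mu^2)$ rank $j-2$ is above level 3 and one of three cases holds for
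rank $j-1$.
\begin{enumerate}
\item[A.] It entered at time $s-2$, was stopped by a mark at $(1,s-2)$, and is
now on level 2.
\item[B.] It entered at time $s-2$, was stopped by a mark at $(2,s-1)$, and is
now on level 2.
\item[C.] It is above level 2.
\end{enumerate}
In A and B we may assume that no rank on levels $\le3$ had positive lag at the
time of the mark, since the contrary has probability $O(\mu)$ and is independent
of the mark. The older hole was then alone on its own level and the next, and was
selected by all its uphill neighbours. Hence A and B each have probability
$\mu q(s-2)+O(\mu^2)$, and C has probability $q(s)-2\mu q(s-2)+O(\mu^2)$.

In case C the new hole must stay in steps $s$ and $s+1$, and a further hole must
enter in step $s+1$. This has probability $\mu^2p$. Both holes must then stay in
step $s+2$. If they occupy the two side cells, both are contested. If one is
central, both are contested only if their common neighbour selects the side cell.
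The total probability is therefore $p\mu^4f$, where $f=\theta$ if the new hole is
central and $f=(1+\theta)/2$ if it is at the side.

In cases A and B the older hole leaves level 2 in step $s$ unless there is yet
another mark. The same values of $f$ thus apply to leading order, with one
exception. If the new hole is at the side and the older hole is one of its uphill
neighbours, the new hole is filled without conflict, and $f=0$.

It remains to average over positions. In C the new hole is uniform on the three
cells. In A it is uniform on the two cells not used by the older hole. The
exception then arises only if the older hole went through the centre, and in that
event with probability $2/3$. In B the new hole is uniform and independent of the
older one, which is adjacent to a given side cell with probability $1/3+1/9=4/9$.
Hence
\begin{align}
f_C&=\frac23\,\frac{1+\theta}2+\frac\theta3=\frac{1+2\theta}3,\nonumber\\
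f_A&=\frac23\,\frac{1+3\theta}4+\frac13\,\frac23\,\frac{1+\theta}2
=\frac{5+11\theta}{18},\\
f_B&=\frac23\,\frac59\,\frac{1+\theta}2+\frac\theta3=\frac{5+14\theta}{27},
\nonumber
\end{align}
and
\begin{equation}
\bar\pi_1=J\mu^4\left[(1-3\mu)f_C+\mu(f_A+f_B)\right]+O(\mu^6).
\end{equation}
We insert this into (\ref{sum}). Since $J=J_0+O(\mu^5)$, we have
$J/(2-\mu)=1/4+O(\mu^2)$, and we arrive at
\begin{equation}
J=J_0+\frac{1+2\theta}{12}\,\mu^5-\frac{29+47\theta}{216}\,\mu^6+O(\mu^7).
\label{open}
\end{equation}

For $\theta=1/2$ the correction is $\mu^5/6-35\mu^6/144$. The coefficient $1/6$
found in \cite{ezaki} is therefore exact, but the next one is not. Ignoring the
hole on level 2 amounts to setting $f_A=f_B=f_C$, and this reproduces
(\ref{cluster}).

\subsection{Column on the axis of the door}

We now remove the cells with $-a<i<b$ and $1\le y\le H$, where $a,b,H\ge1$. The
cell $o$ is then reached through two lanes along the wall, which end in the gates
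$(-a,0)$ and $(b,0)$. A cell $(b-1,y)$ behind the column has level at least
$b+y+1$ and so is uphill of $(b,y)$. The quadrant $i\ge b$ thus forms a wide
sector with gate $(b,0)$, and the same holds on the left.

For every step we give each gate an independent coin that denies with probability
$\mu$. We also give $o$ a die that shows ``deny'', ``left'' or ``right'' with
probabilities $\mu$, $p/2$, $p/2$. These decide the conflicts over the three
cells.

Two facts govern the right lane, and likewise the left one. If $(k-1,0)$ and
$(k,0)$ are both empty at time $s$, with $1\le k\le b$, then a hole stayed on
$(k,0)$ in step $s-1$. Indeed, a particle there would still be on one of the two
cells. Also, for $1\le k<b$, a hole stays on $(k,0)$ exactly when $(k+1,0)$ is
empty. Together these give
\begin{multline}
\mbox{a hole stays on $(k,0)$ in step $s$}\\
\Rightarrow\ \mbox{a hole stays on $(k+m,0)$ in step $s-m$}
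\label{chain}
\end{multline}
for $k\ge1$ and $0\le m\le b-k$. Every stay in a lane thus goes back to a stay at
its gate.

Let $R$ be the event that $o$ and $(1,0)$ are both empty at time $t$. We compare
it with the event $Z$ that $o$ is empty at time $t-2b$, the die shows ``right''
in steps $t-2b,t-2b+2,\dots,t-2$, and the right coin denies in step $t-b$.
Clearly
\begin{equation}
P(Z)=[1-q(t-2b)]\,(p/2)^b\mu .
\end{equation}
In the time window $[t-3b-a,t]$ we exclude three events:
\begin{enumerate}
\item[(i)] at some time a gate and both its uphill neighbours are empty;
\item[(ii)] at least two gate coins deny;
\item[(iii)] the right coin denies in step $t-b$, while the right gate and one of
its uphill neighbours are empty.
\end{enumerate}
By (\ref{gate}) and independence, their probabilities are $O(\mu^4)$, $O(\mu^2)$
and $O(\mu^2)$.

Outside these events, both $R$ and $Z$ imply that the right coin denies in step
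$t-b$; for $R$ this follows from (\ref{chain}). No other stay at a gate then
occurs in the window. By (\ref{chain}), the only possible stays in the lanes
during steps $t-2b-1,\dots,t-1$ are those on $(k,0)$ in step $t-k$. In
particular, whenever $o$ is empty at one of the times $t-2b,\dots,t-2$, both its
neighbours are occupied and the die decides.

If $R$ holds, all $b$ of these stays occur. The hole on $(k,0)$ at time $t-k$ has
not been stopped before, so it left $o$ in step $t-2k$. As this is true for
$k=1,\dots,b$, the event $Z$ holds. Conversely, under $Z$ holes leave $o$ to the
right in the steps $t-2k$ and reach $(k,0)$ at the times $t-k$. The first of them
is stopped at the gate, because (iii) is excluded. Each stopped hole stops the
next, and $R$ follows. Hence $P(R)=P(Z)+O(\mu^2)$, and similarly on the left.

If $o$ and both its neighbours are empty, one of the two holes has stayed for
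three steps. By (\ref{chain}) this requires three stays at a gate, so
$\pi_0=O(\mu^3)$. It follows that
$\bar\pi_1=(1-J)(2^{-a}+2^{-b})\mu+O(\mu^2)$, and (\ref{sum}) gives
\begin{equation}
J=J_0+\frac{2^{-a}+2^{-b}}4\,\mu^2+O(\mu^3).
\label{column}
\end{equation}
The coefficient is independent of $H$, of $k_D$ and of the selection rule.

The derivation shows why the column helps. At a free exit, two of three
competitors must be missing before a conflict is avoided, and this takes four
denials. With the column there are only two competitors, and one denial at a gate
can remove one of them. The resulting gap reaches the door only if the same lane
is served $b$ times in a row, which accounts for the factor $2^{-b}$.

\subsection{Best position of the column}
\label{shift}

It remains to treat a column that has been shifted off the axis. Let it be any
rectangle within $i\ge1$, $y\ge1$. The level of $(i,y)$ is then $|i|+y$. The
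cells other than $o$ with $i\le0$ form a wide sector $\Omega_L$ with gate $o$.
Those with $i\ge0$ form a sector $\Omega_R$ with the same gate, which is not
wide.

Suppose that a hole on $(-1,0)$ or $(0,1)$ is selected by nobody. Then $(-2,0)$
or $(0,2)$, respectively, is empty, and $(-1,1)$ is empty or has another empty
downhill neighbour. So $\Omega_L$ has three holes on levels 1 and 2, and one rank
there has lag at least 3. By (H2) this has probability $O(\mu^3)$. Otherwise a
hole can stay on these two cells only because of a mark.

Let $Y_s$ be the event that a hole stays on some neighbour of $o$ in step $s$.
The event counted by $\pi_1(t)$ requires $Y_{t-2}$ and two such stays in step
$t-1$, at least one of them in $\Omega_L$. Therefore
\begin{equation}
\pi_1(t)\le2\mu P(Y_{t-2})+O(\mu^3).
\end{equation}
Stays in $\Omega_L$ contribute $O(\mu)$ to $P(Y_s)$. A stay on $(1,0)$ leaves a
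rank with positive lag on level 1 of $\Omega_R$. Appendix~\ref{appB} shows that
the time-averaged probability of this tends to zero with $\mu$. Thus
$\bar\pi_1=o(\mu)$, and (\ref{lower}) and (\ref{sum}) yield
\begin{equation}
J=J_0+o(\mu^2),
\label{off}
\end{equation}
uniformly in the size and position of the rectangle.

For a fixed width $a+b-1$, the sum $2^{-a}+2^{-b}$ is largest when $a=1$ or
$b=1$. At sufficiently small $\mu>0$, the best lateral position is therefore the
one in which the outermost cells of the column lie on the axis of the door. For
the $3\times3$ column of \cite{kns} and the Manhattan metric, we obtain
\begin{equation}
J-J_0=\begin{cases}
\mu^5/6+O(\mu^6) & \mbox{no column},\\
\mu^2/8+O(\mu^3) & \mbox{central column},\\
5\mu^2/32+O(\mu^3) & \mbox{shift by one cell},\\
o(\mu^2) & \mbox{larger shifts}.
\end{cases}
\end{equation}
The central column is better than none, and the shift by one cell is best. Both
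statements agree with the simulations of \cite{kns}.

\section{Conclusions}

We have analysed the ordered regime of the floor field model with friction
without any closure assumption. The mean-field formula of \cite{kns} turns out to
be the exact worst case. In any building with one narrow exit, friction costs on
average at most $\mu/(1-\mu)$ steps per person, and (\ref{main}) also bounds the
probability of unusually long evacuations. This explains why the simulated flow
of a jammed room deviates upwards from (\ref{J0}).

The excess over $J_0$ comes from denials inside the room that prevent conflicts
at the door. A column moves this excess from fifth to second order in $\mu$. A
constant friction parameter therefore suffices to derive both the benefit of the
column and the advantage of an asymmetric position.

The bounds (\ref{main})--(\ref{lower}) hold for all $\mu<1$. The comparison of
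geometries concerns the flow of an infinite crowd and is proved only for
sufficiently small $\mu$. Its extension to strong friction, where the simulated
effect is largest, remains open, as does the case of finite $k_S$.

\appendix

\section{}
\label{appA}

Put $r=2$ for a wide sector. For use in Appendix~\ref{appB}, put $r=1$ for a
sector of which we know only that each cell has an uphill neighbour in $\Omega$.
Let $\Omega$ have $h\ge1$ holes on level $x$ and $h'$ holes on level $x+1$. Then
at least
\begin{equation}
\min(h,\,r-h')
\label{burgers}
\end{equation}
of the $h$ holes are selected. Indeed, every cell has at least $r$ uphill
neighbours in $\Omega$. If $h'<r$, one such neighbour of a given hole is
occupied, and its particle selects some hole of $\Omega$. If $r=2$, $h'=0$ and
$h\ge2$, take the leftmost hole. The particle on its leftmost uphill neighbour in
$\Omega$ has no other empty downhill neighbour, so this hole is selected. The
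same holds for the rightmost hole. Expression (\ref{burgers}) is the flux of the
Burgers cellular automaton \cite{nt}, and our ranks correspond to its Lagrangian
form \cite{mn}.

Call rank $j$ {\em obstructed} if rank $j-r$ is on the same level or the next.
If rank $j$ is unobstructed and is the $m$th on its level, then $m+h'\le r$. By
(\ref{burgers}), the ghosts and selected holes on that level number at least $m$.
Hence rank $j$ advances unless the point carries a mark. If two unobstructed
ranks at one point both stand still, nothing advances there, and the point
carries two marks.

The history of a rank is constructed backwards in time until the lag is zero.
For rank $j$ at $(x,t)$ with positive lag there are three kinds of step.
\begin{itemize}
\item {\em Free}: it advanced in step $t-1$. We follow it to $(x-1,t-1)$, and the
lag is unchanged.
\item {\em Marked}: it stood still while unobstructed. We follow it to $(x,t-1)$
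and record a mark there. The lag drops by one.
\item {\em Obstructed}: it stood still while obstructed. We pass to rank $j-r$ at
$(x,t-1)$ or $(x+1,t-1)$. By (\ref{lag}) the lag grows by at least
$v_j-v_{j-r}-2\ge2r-2$.
\end{itemize}
Let $n_f$, $n_m$ and $n_o$ count these steps. Given the starting point, the
marked points are determined by a word in four letters, two of which stand for
the two kinds of obstructed step.

Let $r=2$ and let the initial lag be $\lambda$. Then $n_m\ge\lambda+2n_o$, and
$n_m=\lambda$ if $n_o=0$. The histories of consecutive ranks run through ranks of
opposite parity. If both record a mark at the same point, that point therefore
carries two marks. This proves (H1).

The rest is a Peierls count. Levels are positive, so $n_f\le x-1+n_o$, and a
history with $n_m=n$ has at most $x+2n$ steps. There are fewer than
$2\cdot4^x16^n$ such words. The marks required by any one of them are present
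with probability at most $(2\mu)^n$. For two consecutive ranks with $n$ marks in
total there are fewer than $4(n+1)16^{x+n}$ pairs of words, with the same bound
on the probability. For $\mu<1/64$, summation over $n$ gives (H2).

\section{}
\label{appB}

In the sector $\Omega_R$ of Sec.~\ref{shift}, the cells $(i+1,y)$ and $(i,y+1)$
cannot both belong to the rectangle unless $(i,y)$ does. The construction of
Appendix~\ref{appA} thus applies with $r=1$.

Consider a rank with positive lag at $(1,t)$ whose history has $n=n_f+n_m+n_o$
steps, and fix $n_*\ge14$. The history contains a mark, so the case $n<n_*$ has
probability at most $2\mu n_*^2$. The case $n\ge n_*$, $n_m>n/5$ has probability
at most $\sum_{n\ge n_*}4^n(2\mu)^{n/5}$. Both bounds vanish as $\mu\to0$.

In the remaining case the history ends at time $t-n$ on a level
$x'\le1+n_o-n_f$. The rank reached there has lag zero and so entered at time
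$t-m$, where $m=n+x'-1$. Hence $n\le m\le n_m+2n_o$. Since $n_m\le m/5$, we get
$n_o\ge2m/5$. Thus, for some $m\ge n_*$, at least $2m/5$ holes entered $\Omega_R$
during the last $m$ steps. We show that this is unlikely.

Let $U_s$ indicate that a hole enters $\Omega_R$ in step $s$, and $V_s$ that a
hole leaves $o$. Let $L_s$ indicate that $o$ and $(-1,0)$ are both empty at time
$s$. A particle on $(-1,0)$ is the one to move onto $o$ with conditional
probability at least $1/3$. So the bounded variable $U_s-\frac23V_s-L_s$ has
nonpositive mean given the past. By Azuma's inequality \cite{azuma}, its sum over
the last $m$ steps exceeds $m/48$ with probability at most $e^{-cm}$, where $c>0$
is an absolute constant.

Call $t$ {\em bad} if $\sum_{s=t-m}^{t-1}L_s>m/48$ for some $m$. Take the latest
bad time up to $\tau$ together with such a window, then the latest bad time not
after the start of that window, and so on. The windows are disjoint, and their
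total length is at least the number of bad times. That number is therefore at
most $48\sum_{s<\tau}L_s$. By (\ref{gate}) for $\Omega_L$, the time-averaged
probability of being bad is $O(\mu)$.

If $t$ is not bad and the Azuma threshold is not exceeded, then over the last $m$
steps
\begin{equation}
\sum_sU_s\le\frac23\,\frac{m+1}2+\frac m{24}=\frac{3m}8+\frac13<\frac{2m}5 .
\end{equation}
As $\mu\to0$, the time-averaged probability of a positive lag on level 1
therefore has upper limit at most $\sum_{m\ge n_*}e^{-cm}$. Since $n_*$ is
arbitrary, the limit is zero. None of these estimates depends on the rectangle.

\end{document}
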